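\documentclass[reqno]{amsart}
\usepackage{fullpage,mathtools,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\setenumerate{label=(\arabic*),nosep}
\setitemize{nosep}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\frD}{\mathfrak{D}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\pd}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ceq}{\coloneqq}
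\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\nop}[1]{{:}#1{:}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Vect}{Vect}

\begin{document}
\title{A short proof of the free field realization of $N=1$ SUSY affine vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Iwane's Wakimoto-type realization of the $N=1$ SUSY affine vertex algebra of a basic classical Lie superalgebra, at every level. All the supercurrents are given by one closed formula. Their relations follow from a skew-symmetry argument in conformal weight $1/2$, which replaces superloop spaces, completed mode algebras and Lie superalgebra cohomology.

From the same formula we deduce injectivity at nondegenerate level and its failure at level zero. It also gives the parabolic realizations, and it treats the screening operators of all simple roots by a single computation.
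\end{abstract}

\maketitle

\section{Introduction}

Wakimoto \cite{Wak86} expressed the currents of $\wh{\mathfrak{sl}}_2$ through free fields, and Feigin and Frenkel \cite{FF90} did the same for every simple Lie algebra. The difficulty lies in the anomaly created by normal ordering. One can remove it by a cohomological argument \cite{FF90,Fre05}, or compute the required quantum correction, as de Boer and Feh\'er did \cite{dBF97}. For affine Lie superalgebras, see \cite{Ras98}.

Let $\g$ be a basic classical Lie superalgebra \cite{Kac77} and $\kappa$ an invariant supersymmetric form on it. The SUSY affine vertex algebra $V^\kappa_{N=1}(\g)$ \cite{KT85,HK07} has generating superfields $\ol{x}(Z)$, $x\in\g$, of parity $|x|+1$, subject to
\begin{equation}\label{eq:OPE}
[\ol{x}(Z),\ol{y}(W)]=(-1)^{|x|}\bigl(\delta(Z,W)\ol{[x,y]}(W)+(\pd_W^{(0|1)}\delta(Z,W))\kappa(x,y)\bigr).
\end{equation}
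Iwane \cite{Iwa26} recently constructed its free field realization; the case of purely even $\g$ goes back to \cite{ATY91}. His proof adapts the cohomological method. It passes to a superloop space and a completed Weyl algebra, and compares two local Chevalley--Eilenberg cocycles by means of Shapiro's lemma and a spectral sequence. He also notes that one can decouple the fermions and apply the ordinary Wakimoto theorem, but that route presupposes the ordinary theorem and excludes $\kappa=0$.

We reprove the three main theorems of \cite{Iwa26} without these tools. Let $M_{\Delta^+}$ be the $\beta\gamma$--$bc$ system of the big cell $U\simeq N_+$, and let $\Pi^\kappa$ be the boson--fermion system of the Cartan subalgebra.

\begin{mainthm}[Theorem~\ref{thm:main}]\label{thmA}
For every $\kappa$ there is a homomorphism of SUSY vertex algebras
\[
w_\kappa\colon V^\kappa_{N=1}(\g)\longrightarrow M_{\Delta^+}\otimes\Pi^\kappa,
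\qquad w_\kappa(\ol{x})=J(\Ad_n x)\quad(x\in\g),
\]
where $n$ is the universal point of $N_+$ and $J$ is the linear map \eqref{eq:J}. On the Chevalley generators it is given by the superfield formulas of \cite{Iwa26}.
\end{mainthm}

The relation \eqref{eq:OPE} prescribes a pairing and a bracket between vectors of weight $1/2$. The pairing is checked in one line. Once it is known, the error in the bracket defines a totally skew trilinear form. This form vanishes when two arguments lie in $\n_+$. Since $\n_+$ acts on $U$ by a frame of vector fields, this forces the error to be zero.

\begin{mainthm}[Theorems~\ref{thm:inj} and~\ref{thm:noninj}]\label{thmB}
The map $w_\kappa$ is injective when $\kappa$ is nondegenerate, and $w_0$ has a nonzero kernel.
\end{mainthm}

For the first assertion we keep Iwane's choice of Li's filtration and of a regular base point. A comparison of linear terms then replaces the theory of smooth and faithfully flat morphisms of superschemes. For the second we use his cubic vector. It maps to zero because the Cartan $3$-form vanishes on a Borel subalgebra, so the image of the Kac--Todorov vector need not be computed.

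\begin{mainthm}[Theorem~\ref{thm:screening}]\label{thmC}
Let $\kappa$ be nondegenerate. The screening operator $S_i$ of every simple root $\alpha_i$ supercommutes with the SUSY affine action, and $w_\kappa(V^\kappa_{N=1}(\g))\subset\bigcap_i\ker S_i$.
\end{mainthm}

Our proof needs no reduction to rank one, and it does not distinguish even, odd isotropic and odd non-isotropic roots.

Several ingredients are borrowed. The closed formula is the superfield version of the \emph{classical} Wakimoto current of de Boer and Feh\'er \cite[Theorem~2]{dBF97}; Theorem~\ref{thmA} shows that with supersymmetry it needs no quantum correction. Lemmas~\ref{lem:half} and~\ref{lem:free} express the relation between Courant algebroids and the chiral de Rham complex \cite{MSV99} described by Bressler \cite{Bre07} and Heluani \cite[\S4]{Hel09}. The skew-symmetry we exploit is familiar from the Courant tensor and \v{S}evera's $3$-form. For nondegenerate $\kappa$, the map $J$ identifies the weight $1/2$ space with an action Courant algebroid in the sense of Li-Bland and Meinrenken \cite{LM09}. Our contribution is to combine these ideas into a proof. We assume no result on Courant algebroids or on Wakimoto realizations, and none from \cite{Iwa26}.

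\subsection*{Organization}
Section~\ref{s:prelim} collects identities in weight $1/2$. Section~\ref{s:vect} describes the action on the big cell and its relation to the free fields. Theorems~\ref{thmA} and~\ref{thmB} are proved in Section~\ref{s:free}, the parabolic version in Section~\ref{s:parabolic}, and Theorem~\ref{thmC} in Section~\ref{s:screening}.

\subsection*{Global notation and terminology}
\begin{itemize}
\item The ground field is $\bbC$. We write $|v|$ for the parity of $v$, and $\Pi V$ for the parity change of $V$.
\item We use the \emph{even rules} of \cite[\S1.7]{DM99}. Extend scalars to a Grassmann algebra on countably many generators, so that odd maps anticommute with odd scalars. It then suffices to state and check a multilinear identity with each argument of one fixed parity. The general case, with its signs, follows on multiplying arguments by distinct odd generators.
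\item Accordingly, general functions, vector fields and Lie superalgebra elements are taken \emph{even}, and general vectors of weight $1/2$ are taken \emph{odd}. Formulas that involve basis vectors or display parities are written with their actual signs.
\end{itemize}

\section{Preliminaries: SUSY vertex algebras}\label{s:prelim}

\subsection{SUSY vertex algebras}
An $N_K=1$ SUSY vertex algebra \cite{HK07} is the same as a vertex superalgebra $V$ with an odd derivation $S$ of all products $a_{(j)}b$ whose square is the translation operator $T$. The superfield of $a\in V$ is
\[
a(Z)=a(z)+\theta\,(Sa)(z),\qquad Z=(z,\theta).
\]
Thus its modes are $a_{(j|1)}=a_{(j)}$ and $a_{(j|0)}=(Sa)_{(j)}$. The superfield of $ab\ceq a_{(-1)}b$ is $\nop{a(Z)b(Z)}$. That of $Sa$ is $-\pd_Z^{(0|1)}a(Z)$, where $\pd_Z^{(0|1)}\ceq-(\pd_\theta+\theta\pd_z)$. For $W=(w,\zeta)$ we put $\delta(Z,W)\ceq(\theta-\zeta)\sum_{m\in\bbZ} z^mw^{-m-1}$.

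All our algebras are graded by weights in $\frac12\bbZ_{\ge0}$, and $S$ has weight $1/2$. For $A,B\in V_{1/2}$ and $a\in V$, set
\[
\pair{A}{B}\ceq A_{(0)}B\in V_0,\qquad A\circ a\ceq(SA)_{(0)}a .
\]
The products $A_{(j)}B$ and $(SA)_{(j)}B$ with $j\geq1$ have negative weight and vanish. So $\pair AB$ and $A\circ B$ are the only coefficients in the OPE of $A(Z)$ with $B(W)$.

\begin{lem}\label{lem:half}
Let $p,q\in V_0$ and $A,B\in V_{1/2}$.
\begin{enumerate}
\item $V_0$ is a supercommutative algebra and $V_{1/2}$ is a $V_0$-module. The pairing is symmetric and $V_0$-bilinear.
\item The operator $A\circ{}$ is a derivation of all products of $V$, and it commutes with $S$.
\item $A\circ p=\pair{A}{Sp}$.
\item $A\circ B+B\circ A=S\pair AB$.
\item $(pA)\circ(qB)=pq\,(A\circ B)+p(A\circ q)B-q(B\circ p)A+q\pair AB\,Sp$.
\end{enumerate}
\end{lem}

\begin{proof}
For $j\ge0$, the operator $p_{(j)}$ kills $V_0\oplus V_{1/2}$ by weight. Hence $p(z)$ commutes with $q(w)$ and $A(w)$. Together with the skew-symmetry of vertex algebras, this gives (1). Zero modes are derivations, and $[S,(SA)_{(0)}]=(TA)_{(0)}=0$, which gives (2). For (3), apply $S$ to $A_{(0)}p=0$. For (4), use $S(A_{(0)}B)=A\circ B-A_{(0)}SB$ and the skew-symmetry $A_{(0)}SB=-(SB)_{(0)}A$. By (4) and (2),
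\[
(pA)\circ B=S(p\pair AB)-B\circ(pA)=p(A\circ B)-(B\circ p)A+\pair AB\,Sp .
\]
Since $(pA)\circ q=p(A\circ q)$ by (3), one more use of (2) gives (5).
\end{proof}

\subsection{Examples of SUSY vertex algebras}

\begin{eg}[SUSY affine vertex algebra]\label{eg:affine}
As a vertex superalgebra, $V^\kappa_{N=1}(\g)$ is freely generated by the vectors $\ol x$ and $S\ol x$, of weights $1/2$ and $1$, with $x$ running over a basis of $\g$. Their modes and a central element span the SUSY affine Lie superalgebra $\wh\g^\kappa_{N=1}$. Under the even rules, \eqref{eq:OPE} reads $\pair{\ol x}{\ol y}=\kappa(x,y)$ and $\ol x\circ\ol y=\ol{[x,y]}$. By the universal property of the vacuum module, an odd linear map $\g\to V_{1/2}$, $x\mapsto\wh x$, extends to a homomorphism $V^\kappa_{N=1}(\g)\to V$ with $\ol x\mapsto\wh x$ as soon as
\begin{equation}\label{eq:goal}
\pair{\wh x}{\wh y}=\kappa(x,y),\qquad \wh x\circ\wh y=\wh{[x,y]}.
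\end{equation}
\end{eg}

\begin{eg}[boson--fermion system]
For a Cartan subalgebra $\h\subset\g$, put $\Pi^\kappa\ceq V^\kappa_{N=1}(\h)$. We denote its generators of weight $1/2$ by $\ol b(h)$, $h\in\h$.
\end{eg}

\begin{eg}[$\beta\gamma$--$bc$ system]
Let $\Delta^+$ be a finite set with parity. The algebra $M_{\Delta^+}$ has generators $\gamma^\alpha$ of weight $0$ and parity $|\alpha|$, and $\ol a_\alpha$ of weight $1/2$ and parity $|\alpha|+1$, for $\alpha\in\Delta^+$. Their only nontrivial OPE is
\[
[\ol a_\alpha(Z),\gamma^\beta(W)]=\delta_\alpha^\beta\,\delta(Z,W),
\qquad\text{that is,}\quad \ol a_\alpha\circ\gamma^\beta=\delta^\beta_\alpha .
\]
As a vertex superalgebra it is freely generated by $\gamma^\alpha$, $S\gamma^\alpha$, $\ol a_\alpha$, $S\ol a_\alpha$. In \cite{Iwa26}, $\gamma^\alpha$ is written $a^{*,\alpha}$.
\end{eg}

\section{Vector field realization}\label{s:vect}

We recall the action of $\g$ on the big cell. We then place vector fields and one-forms in the weight $1/2$ part of the free field algebra.

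\subsection{The big cell}
Fix a triangular decomposition $\g=\n_+\oplus\h\oplus\n_-$ with positive roots $\Delta^+$ and simple roots $\alpha_i$, and put $\frb_\pm\ceq\h\oplus\n_\pm$. (For $\mathfrak{psl}_{m|m}$, roots are labelled as for $\mathfrak{gl}_{m|m}$.) The form $\kappa$ is a multiple of a nondegenerate even invariant form $\kappa_0$, and
\begin{equation}\label{eq:orth}
\kappa(\n_+,\frb_+)=\kappa(\n_-,\frb_-)=0 .
\end{equation}
Choose bases of root vectors $e_\alpha\in\n_+$ and $f_\alpha\in\n_-$, so that $\kappa_0(e_\alpha,f_\beta)\ne0$ exactly when $\alpha=\beta$. The Chevalley generators are $e_i\ceq e_{\alpha_i}$, $f_i\ceq f_{\alpha_i}$ and $h_i\ceq[e_i,f_i]$.

Let $R\ceq\bbC[\gamma^\alpha]_{\alpha\in\Delta^+}$ be the algebra of functions on $U\simeq N_+$ in exponential coordinates, and let $\pd_\alpha\ceq\pd/\pd\gamma^\alpha$. Extend the bracket and $\kappa$ to $R\otimes\g$, and write $u=u_++u_0+u_-$ for the triangular components of $u\in R\otimes\g$. Put
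\[
\gamma\ceq\sum_\alpha\gamma^\alpha e_\alpha,\qquad n\ceq\exp\gamma,\qquad \Ad_n\ceq e^{\ad\gamma},
\]
with $n$ in the completion by height of the enveloping algebra of $\n_+$ over $R$. The map $\Ad_n$ is an $R$-linear automorphism of $R\otimes\g$ preserving the bracket and $\kappa$. \emph{For $x,y\in\g$ we always write $X\ceq\Ad_nx$ and $Y\ceq\Ad_ny$.}

For a derivation $D$ of $R$ with values in any $R$-module, the formula for the derivative of the exponential gives
\begin{equation}\label{eq:dexp}
(Dn)n^{-1}=\sum_{k\ge0}\frac{(\ad\gamma)^k}{(k+1)!}\,D\gamma,\qquad DX=[(Dn)n^{-1},X].
\end{equation}
As $\ad\gamma$ is nilpotent, $v\mapsto v(n)n^{-1}$ is an $R$-linear isomorphism $\Vect(U)\to R\otimes\n_+$. Let $\xi$ be its inverse, so that $\xi(u)n=un$. Let $\frD\ceq\Vect(U)\ltimes(R\otimes\h)$, and set
\[
\rho(x)\ceq\xi(X_+)\in\Vect(U),\qquad \wt\rho(x)\ceq\rho(x)+X_0\in\frD .
\]
Since $nx=(X_-+X_0)n+X_+n$, these are the infinitesimal right actions on the big cells of $B_-\backslash G$ and $N_-\backslash G$. The vector fields $\rho(e_\alpha)=\xi(\Ad_ne_\alpha)$ form an $R$-basis of $\Vect(U)$. In coordinates,
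\begin{equation}\label{eq:rho}
\rho(e_i)=\pd_{\alpha_i}+\sum_{\beta\in\Delta^+}P_i^\beta\pd_\beta,\qquad
\rho(h)=-\sum_{\beta\in\Delta^+}\beta(h)\gamma^\beta\pd_\beta,\qquad
\rho(f_i)=\sum_{\beta\in\Delta^+}Q_i^\beta\pd_\beta .
\end{equation}
The outer formulas define $P^\beta_i,Q^\beta_i\in R$. The middle one holds for $h\in\h$ because both sides send $n$ to $nh-hn$.

\begin{lem}\label{lem:rho}
The map $\wt\rho\colon\g\to\frD$ is a homomorphism of Lie superalgebras.
\end{lem}

\begin{proof}
Identify $\frD$ with $R\otimes\frb_+$ as an $R$-module by means of $\xi$, so that $\wt\rho(x)$ becomes $X_{\ge0}\ceq X_++X_0$. We have $\rho(x)\rho(y)n=(\rho(x)Y_++Y_+X_+)n$. Hence $[\wt\rho(x),\wt\rho(y)]$ becomes
\[
\rho(x)Y_{\ge0}-\rho(y)X_{\ge0}-[X_+,Y_+]+[X_0,Y_0].
\]
By \eqref{eq:dexp}, $\rho(x)Y=[X_+,Y]$. So this expression equals
\[
\bigl([X_+,Y]+[X,Y_+]-[X_+,Y_+]+[X-X_+,Y-Y_+]\bigr)_{\ge0}=[X,Y]_{\ge0}.\qedhere
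\]
\end{proof}

\subsection{Free fields of weight $1/2$}
Let $\F\ceq M_{\Delta^+}\otimes\Pi^\kappa$. Then $\F_0=R$ and $\F_{1/2}=\iota(\frD)\oplus\Omega$. Here $\Omega\ceq\bigoplus_\alpha R\,S\gamma^\alpha$ is the module of one-forms, and $\iota$ is the odd $R$-linear map
\[
\iota(p\,\pd_\alpha)\ceq(-1)^{|p|}p\,\ol a_\alpha,\qquad \iota(p\otimes h)\ceq(-1)^{|p|}p\,\ol b(h).
\]

\begin{lem}\label{lem:free}
Let $d=v+u$ and $d'=v'+u'$, with $v,v'\in\Vect(U)$ and $u,u'\in R\otimes\h$.
\begin{enumerate}
\item $\pair{\iota d}{\iota d'}=\kappa(u,u')$, $\ \pair{\iota d}{Sp}=v(p)$ for $p\in R$, and $\pair\Omega\Omega=0$.
\item $\iota d\circ\iota d'=\iota[d,d']+\kappa(Su,u')$, where $S$ acts on the coefficients of $u$.
\item For $A\in\F_{1/2}$ and $\eta\in\Omega$, both $A\circ\eta$ and $\eta\circ A$ lie in $\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from the defining OPEs and Lemma~\ref{lem:half}(1),(3). For (2), we may take $d=pk$ and $d'=qk'$, where $p,q\in R$ and $k,k'\in\frD$ have constant coefficients. The defining OPEs give $\iota k\circ\iota k'=\iota[k,k']$. In Lemma~\ref{lem:half}(5) for $A=\iota k$ and $B=\iota k'$, the first three terms therefore add up to $\iota[d,d']$, and the last is $\kappa(Su,u')$. Part (3) follows from
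\[
A\circ(p\,Sq)=(A\circ p)Sq+p\,S(A\circ q),\qquad \eta\circ A=S\pair\eta A-A\circ\eta.\qedhere
\]
\end{proof}

\section{Free field realization of SUSY affine vertex algebras}\label{s:free}

We now write down the supercurrents and verify \eqref{eq:goal}. We then decide when the resulting homomorphism is injective.

\subsection{The homomorphism $w_\kappa$}
Let $\vartheta\ceq(Sn)n^{-1}\in\Omega\otimes\n_+$ be the Maurer--Cartan form. Define an odd $R$-linear map $J\colon R\otimes\g\to\F_{1/2}$ by
\begin{equation}\label{eq:J}
J(u)\ceq\iota\bigl(\xi(u_+)+u_0\bigr)+\kappa(\vartheta,u).
\end{equation}
For $x\in\g$, put
\[
\wh x\ceq J(X)=\iota\wt\rho(x)+\kappa(\vartheta,X).
\]

\begin{lem}\label{lem:isometry}
For $u,u'\in R\otimes\g$ we have $\pair{J(u)}{J(u')}=\kappa(u,u')$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:free}(1), pairing with $\iota\xi(u_+)$ sends $\vartheta$ to $(\xi(u_+)n)n^{-1}=u_+$. Hence, by \eqref{eq:orth},
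\[
\pair{J(u)}{J(u')}=\kappa(u_+,u')+\kappa(u,u'_+)+\kappa(u_0,u'_0)=\kappa(u,u').\qedhere
\]
\end{proof}

\begin{thm}\label{thm:main}
For every $\kappa$, there is a homomorphism of SUSY vertex algebras $w_\kappa\colon V^\kappa_{N=1}(\g)\to M_{\Delta^+}\otimes\Pi^\kappa$ with $w_\kappa(\ol x)=\wh x$ for all $x\in\g$. With $\ol b_i\ceq\ol b(h_i)$, it is the unique homomorphism satisfying
\begin{align*}
w_\kappa(\ol e_i(Z))&=\ol a_{\alpha_i}(Z)+\sum_{\beta\in\Delta^+}(-1)^{|P_i^\beta|}\nop{P_i^\beta(\gamma(Z))\ol a_\beta(Z)},\\
w_\kappa(\ol h_i(Z))&=-\sum_{\beta\in\Delta^+}(-1)^{|\beta|}\beta(h_i)\nop{\gamma^\beta(Z)\ol a_\beta(Z)}+\ol b_i(Z),\\
w_\kappa(\ol f_i(Z))&=\sum_{\beta\in\Delta^+}(-1)^{|Q_i^\beta|}\nop{Q_i^\beta(\gamma(Z))\ol a_\beta(Z)}
-\kappa(e_i,f_i)\pd_Z^{(0|1)}\gamma^{\alpha_i}(Z)+(-1)^{|\alpha_i|}\gamma^{\alpha_i}(Z)\ol b_i(Z).
\end{align*}
\end{thm}

\begin{proof}
Lemma~\ref{lem:isometry} gives $\pair{\wh x}{\wh y}=\kappa(X,Y)=\kappa(x,y)$, which is the first relation in \eqref{eq:goal}. For the second, we must show that
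\[
c(x,y)\ceq\wh x\circ\wh y-\wh{[x,y]}
\]
vanishes. By Lemma~\ref{lem:rho} and Lemma~\ref{lem:free}(2),(3), it lies in $\Omega$.

For $e\in\n_+$, the vector $\wh e=\iota\rho(e)$ has neither an $\h$-part nor a one-form part. This has two consequences.
\begin{enumerate}[label=(\roman*)]
\item $c(e,e')=0$ for $e,e'\in\n_+$, by Lemma~\ref{lem:rho} and Lemma~\ref{lem:free}(2).
\item An element of $\Omega$ orthogonal to $\wh e$ for all $e\in\n_+$ is zero, because the $\rho(e_\alpha)$ form a basis of $\Vect(U)$.
\end{enumerate}

For $x,y,t\in\g$, consider
\[
C(x,y,t)\ceq\pair{c(x,y)}{\wh t\,}=\pair{\wh x\circ\wh y}{\wh t\,}-\kappa([x,y],t).
\]
The pairings of the vectors $\wh x,\wh y,\wh t$ are constants, so Lemma~\ref{lem:half}(4),(2) give
\[
\wh x\circ\wh y+\wh y\circ\wh x=0,\qquad
\pair{\wh x\circ\wh y}{\wh t\,}+\pair{\wh y}{\wh x\circ\wh t\,}=0 .
\]
As $\kappa$ is invariant, $C$ is therefore totally skew. Let $e,e'\in\n_+$. By (i), $C(x,e,e')=C(e,e',x)=0$, so $c(x,e)=0$ by (ii). Then $C(x,y,e)=-C(x,e,y)=0$, so $c(x,y)=0$ by (ii) again. This proves \eqref{eq:goal}, and hence $w_\kappa$ exists.

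It remains to read off the formulas. Modulo $R\otimes\n_+$ we have
\[
\Ad_ne_i\equiv0,\qquad \Ad_nh_i\equiv h_i,\qquad \Ad_nf_i\equiv f_i+\gamma^{\alpha_i}h_i .
\]
By \eqref{eq:dexp}, the coefficient of $e_i$ in $\vartheta$ is $S\gamma^{\alpha_i}$. Thus $\kappa(\vartheta,X)$ equals $0$, $0$ and $\kappa(e_i,f_i)S\gamma^{\alpha_i}$ in the three cases, and \eqref{eq:rho} gives the stated superfields. They determine $w_\kappa$ because $e_i,h_i,f_i$ generate $\g$.
\end{proof}

\begin{rmk}
In \cite{Iwa26}, the sums in $\rho(e_i)$ and $w_\kappa(\ol e_i(Z))$ are printed with the restriction $\beta-\alpha_i\in\Delta^+$. They should be read as running over all $\beta$ with $P^\beta_i\neq0$. For example, for $\mathfrak{sl}_4$ the polynomial $P_2^{\alpha_1+\alpha_2+\alpha_3}$ is a nonzero multiple of $\gamma^{\alpha_1}\gamma^{\alpha_3}$.
\end{rmk}

\subsection{Injectivity of $w_\kappa$}
We use Li's filtration \cite{Li05} of a vertex superalgebra $V$. Its term $E^mV$ is spanned by the vectors $a^1_{(-1-k_1)}\cdots a^r_{(-1-k_r)}b$ with $a^j,b\in V$, $k_j\ge0$ and $\sum_j k_j\ge m$. It is preserved by homomorphisms, and $\bigcap_mE^mV=0$ if the weights are nonnegative. The $(-1)$-st product makes $\gr V$ a supercommutative algebra, on which $T$ acts as a derivation of degree one. For $V^\kappa_{N=1}(\g)$ and $\F$, the PBW theorem shows that $\gr V$ is the free supercommutative algebra on the variables $T^kg$, where $k\ge0$ and $g$ runs over the free generators listed in Section~\ref{s:prelim}.

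\begin{thm}\label{thm:inj}
For nondegenerate $\kappa$, the homomorphism $w_\kappa$ is injective.
\end{thm}

\begin{proof}
It suffices to show that $\gr w_\kappa$ is injective. Choose $H\in\h$ with $\alpha(H)\ne0$ for all $\alpha\in\Delta^+$. Replace the variables $S\ol h$ of the source and $S\ol b(h)$ of the target by $S\ol h-\kappa(H,h)$ and $S\ol b(h)-\kappa(H,h)$. Let $\frm\subset\gr\F$ be the ideal generated by all the variables after this shift. Modulo $\frm^2$, the classes of $\wh x$ and $S\wh x$ in $\F/E^1\F$ are as follows:
\[
\begin{array}{c|ccc}
x& e_\alpha& h& f_\alpha\\ \hline
\rule{0pt}{2.6ex}\wh x&\ol a_\alpha&\ol b(h)&\kappa(e_\alpha,f_\alpha)\,S\gamma^\alpha\\
S\wh x&S\ol a_\alpha&S\ol b(h)&\alpha(H)\kappa(e_\alpha,f_\alpha)\,\gamma^\alpha
\end{array}
\]
The first row is obtained by setting $\gamma=0$ in the coefficients of $J(X)$. For the second row, apply $S$ to $J(X)$. The terms in which $S$ hits a coefficient lie in $\frm^2$, and those containing $S^2\gamma^\beta=T\gamma^\beta$ lie in $E^1\F$. In the remaining terms we may set $\gamma=0$, except that the constant part of $S\ol b$ contributes in addition
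\[
\kappa(H,X_0-x_0)\equiv\kappa(H,[\gamma,x])=\kappa([H,\gamma],x)\pmod{\frm^2}.
\]
This is zero for $x\in\frb_+$, and it gives the last entry for $x=f_\alpha$.

The derivation $T$ preserves $\frm$ and $\frm^2$. So $\gr w_\kappa$ sends the variables of the source to nonzero multiples of distinct variables of the target, modulo $\frm^2$. The lowest-degree part of a nonzero polynomial therefore survives in its image.
\end{proof}

\begin{thm}\label{thm:noninj}
For $\kappa=0$, the homomorphism $w_0$ has a nonzero kernel.
\end{thm}

\begin{proof}
At level zero the operators $\ol x_{(-1)}$ supercommute. By the PBW theorem they generate from the vacuum a copy of $\Sym(\Pi\g)$ in $V^0_{N=1}(\g)$. Identify $\g^*$ with $\g$ by $\kappa_0$. The Cartan $3$-form $\kappa_0([x,y],t)$ then becomes a $\g$-invariant element $\nu\in\Sym^3(\Pi\g)$, which is nonzero because $\g$ is not abelian. The form vanishes on $\frb_-=\n_-^\perp$, since $[\frb_-,\frb_-]\subset\n_-$. This says that $\nu$ lies in the ideal generated by $\Pi\n_-$.

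For $\kappa=0$, the ordinary fields of $\gamma^\alpha$, $\ol a_\alpha$ and $\ol b(h)$ supercommute. Under the $(-1)$-st product these vectors thus generate an associative supercommutative algebra $K\subset\F$. The map $J$ takes values in $K$ and kills $\n_-$. Extending it to an $R$-algebra homomorphism $R\otimes\Sym(\Pi\g)\to K$, we obtain
\[
w_0(\nu)=J(\Ad_n\nu)=J(\nu)=0.\qedhere
\]
\end{proof}

\section{Parabolic free field realizations}\label{s:parabolic}

For a set $I$ of simple roots, let $\g=\n_{I,+}\oplus\frl_I\oplus\n_{I,-}$ be the corresponding decomposition with Levi subalgebra $\frl_I$. Let $\Delta(\n_{I,+})$ be the set of roots of $\n_{I,+}$.

\begin{thm}
For every $\kappa$, the formula $\ol x\mapsto J(\Ad_nx)$ for this decomposition defines a homomorphism of SUSY vertex algebras $V^\kappa_{N=1}(\g)\to M_{\Delta(\n_{I,+})}\otimes V^\kappa_{N=1}(\frl_I)$.
\end{thm}

\begin{proof}
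Lemmas~\ref{lem:rho}, \ref{lem:free} and~\ref{lem:isometry} and the proof of \eqref{eq:goal} never use that $\h$ is abelian or even. They use only that $\h$ and $\n_\pm$ are subalgebras, that $\h$ normalizes $\n_\pm$, that $\n_+$ acts nilpotently on $\g$, and \eqref{eq:orth}. All of this holds for $\frl_I$ and $\n_{I,\pm}$.
\end{proof}

\section{Screening operators}\label{s:screening}

Throughout this section $\kappa$ is nondegenerate. We regard the exponential superfield as one more function of weight $0$, so that Lemma~\ref{lem:half} applies to the screening currents.

\subsection{The exponential superfields}
For $\lambda\in\h^*$, define $\lambda^\sharp\in\h$ by $\kappa(\lambda^\sharp,\cdot)=\lambda$. Let $\Pi^\kappa_\lambda$ be the Fock module with highest weight vector $\ket\lambda$, and put $W^\kappa_\lambda\ceq M_{\Delta^+}\otimes\Pi^\kappa_\lambda$. The usual bosonic vertex operator $e^\lambda(z)\colon\F\to W^\kappa_\lambda(\!(z)\!)$ gives the superfield
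\[
e^\lambda(Z)\ceq\bigl(1+\theta\,\ol b(\lambda^\sharp)(z)\bigr)e^\lambda(z).
\]
On every Fock module, let $S$ act as $\sum_{j}\sum_{m\in\bbZ}(S\ol b(k_j))_{(m)}\ol b(k_j)_{(-m-1)}$, where $\{k_j\}$ is an orthonormal basis of $\h$. This is the Neveu--Schwarz mode $G_{-1/2}$. It satisfies $S^2=T$ and $[S,e^\lambda(z)]=\ol b(\lambda^\sharp)(z)e^\lambda(z)$.

Extend $e^\lambda(Z)$ to $\F\oplus W^\kappa_\lambda$ by zero on the second summand. Together with the generating superfields of $\F$, it forms a mutually local, translation covariant family which is regular on the vacuum and generates the space from it. By the existence theorem \cite{HK07}, such a family defines a SUSY vertex algebra structure on $\F\oplus W^\kappa_\lambda$. This is the usual square-zero extension of $\F$ by a module. We grade it by giving $\ket\lambda$ weight $0$. In it,
\begin{equation}\label{eq:exp}
S\ket\lambda=\ol b(\lambda^\sharp)\ket\lambda=J(\lambda^\sharp)\ket\lambda .
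\end{equation}

The left action of $N_+$ on $U$ is generated by the vector fields $-\xi(e)$, $e\in\n_+$. Accordingly we put $\ol e^L_i\ceq-\iota\xi(e_i)=-J(e_i)$.

\begin{dfn}[\cite{Iwa26}]
The \emph{screening operator} $S_i\colon\F\to W^\kappa_{-\alpha_i}$ is the coefficient of $\theta z^{-1}$ in the \emph{screening current} $\ol e^L_i(Z)e^{-\alpha_i}(Z)$.
\end{dfn}

\subsection{Commutation with the SUSY affine action}

\begin{lem}\label{lem:cov}
For $x\in\g$ and $u\in R\otimes\g$, we have $\wh x\circ J(u)=J\bigl(\rho(x)u+[X_0+X_-,u]\bigr)$.
\end{lem}

\begin{proof}
The derivation $\wh x\circ{}$ acts on $R$ as $\rho(x)$, so the difference of the two sides is $R$-linear in $u$. We may therefore take $u=Y$ with $y\in\g$. The left side is then $J([X,Y])$ by \eqref{eq:goal}. So is the right side, since $\rho(x)Y=[X_+,Y]$.
\end{proof}

\begin{thm}\label{thm:screening}
Each $S_i$ supercommutes with the action of $\wh\g^\kappa_{N=1}$, and $w_\kappa(V^\kappa_{N=1}(\g))\subset\bigcap_i\ker S_i$.
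\end{thm}

\begin{proof}
Write $\alpha\ceq\alpha_i$ and $\phi\ceq\ket{-\alpha}$. Let $e$ be $e_i$, multiplied by an odd Grassmann generator if $\alpha$ is odd. Put $s\ceq\phi J(e)$, a vector of weight $1/2$ in $\F\oplus W^\kappa_{-\alpha}$. Up to a sign and that generator, $S_i$ is the operator $s\circ{}$.

Let $x\in\g$ and $p\ceq\kappa(X,e)\in R$. Lemma~\ref{lem:isometry} and \eqref{eq:exp} give
\[
\pair{\wh x}{s}=p\phi,\qquad \wh x\circ\phi=\pair{\wh x}{S\phi}=-\alpha(X_0)\phi .
\]
Since $[X_0,e]=\alpha(X_0)e$, Lemma~\ref{lem:cov} now yields $\wh x\circ s=\phi J([X_-,e])$.

Because $\alpha$ is simple, $[X_-,e]$ has no $\n_+$-component. Its $\h$-component is $-p\alpha^\sharp$, as $\kappa([X_-,e],h)=-\alpha(h)p$ for $h\in\h$. By \eqref{eq:orth} and \eqref{eq:dexp},
\[
\kappa(\vartheta,[X_-,e])=\kappa(\vartheta,[X,e])=\kappa([\vartheta,X],e)=Sp .
\]
Therefore
\[
\wh x\circ s=\phi\bigl(-pJ(\alpha^\sharp)+Sp\bigr)=S(p\phi)=S\pair{\wh x}{s},
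\]
and Lemma~\ref{lem:half}(4) gives $s\circ\wh x=0$.

The operator $s\circ{}$ is a derivation commuting with $S$. Hence it commutes with all modes of $\wh x$ and $S\wh x$, which is the first assertion. It also kills the vacuum, from which these modes generate the image of $w_\kappa$. This gives the second.
\end{proof}

\end{document}
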